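\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1: }\ignorespaces}
  {\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\E}{\mathbf E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{The Smoothed Number of Extreme Points in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adversary places $n$ points in the unit ball of $\R^d$, and each point is
then moved by independent noise of size $\delta$. The largest expected size of
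the resulting convex hull is its {\em smoothed complexity}. For noise that is
uniform in a ball, the known upper and lower bounds differ by a power of $n$,
even in the plane. For Gaussian noise a nearly tight bound is known only in the
plane.

We determine the smoothed number of vertices up to a constant factor, for both
kinds of noise, every fixed $d\ge2$ and every $\delta>0$. For uniform noise it is
$$\Theta\Bigl(\min\Bigl\{n,\ n^{\frac{d-1}{d+1}}
+n^{\frac{d-1}{2d}}\,\delta^{-\frac{d^2-1}{4d}}\Bigr\}\Bigr).$$
This settles the smoothed complexity of the convex hull for $d=2,3$. For Gaussian
noise we also determine the total number of faces in every dimension, provided
that $\delta\ge n^{-c}$ for a fixed $c<2/(d-1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a finite set of points in $\R^d$. Its {\em extreme points} are the
vertices of $\conv S$. Their number, and the total number of faces, govern the
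cost of storing and computing the convex hull.

\begin{Definition}\label{def:smoothed}
Let $B$ be the closed unit ball of $\R^d$ and $\bD$ a distribution over $\R^d$.
Given {\em centers} $p_1,\dots,p_n\in B$, not necessarily distinct, let
$S_n=\{p_1+Y_1,\dots,p_n+Y_n\}$, where the $Y_i$ are independent with
distribution $\bD$. Let $f_k(S_n)$ be the number of $k$-dimensional faces of
$\conv S_n$, and set
$$V(n,\bD)=\sup_{p_1,\dots,p_n}\E\,[f_0(S_n)],\qquad
F(n,\bD)=\sup_{p_1,\dots,p_n}\E\Bigl[\sum_{k=0}^{d-1}f_k(S_n)\Bigr].$$
\end{Definition}

This is smoothed analysis in the sense of Spielman and Teng \cite{ST}. The two
standard choices of $\bD$ are $\delta\bB$, the uniform distribution on
$\delta B$, and $\delta\bN$, the centered Gaussian with covariance $\delta^2I$.
The following is known.
\begin{itemize}
\item If all centers coincide, every expected face number is
$\Theta(n^{(d-1)/(d+1)})$ for $\delta\bB$ and $\Theta((\ln n)^{(d-1)/2})$ for
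$\delta\bN$ \cite{Ra,Ba,AS,BV}.
\item Damerow and Sohler \cite{DS} began the study of adversarial centers. By
counting maximal points they obtained
$V(n,\delta\bN)=O((1+\delta^{-d})\ln^{3d/2}n)$.
\item Devillers, Glisse, Goaoc and Thomasse \cite{DGGT15,DGGT16} proved
$$F(n,\delta\bB)=O\bigl(n^{2(d-1)/(d+1)}(1+1/\delta)^{d-1}\bigr),$$
and $O(n^{2/3}(1+\delta^{-2/3}))$ for $d=2$, with improvements when $\delta$ is
a positive power of $n$. They obtained lower bounds by analyzing one particular
input, a regular sample of the sphere. Calka and Yukich \cite{CY} found exact
asymptotics for a random sample of the sphere.
\item For $d=2$, Huiberts, Lee and Zhang \cite{HLZ} proved
$F(n,\delta\bN)=O(\sqrt{\ln n}+(\ln n)^{1/4}/\sqrt\delta)$, which nearly matches
the planar lower bound of \cite{DGGT16}.
\end{itemize}

These results do not identify the worst input. For example, they only place
$F(n,\bB)$ between $n^{1/3}$ and $n^{2/3}$ in the plane. We show that, for the
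number of vertices and up to a constant factor, one of two inputs is always
worst:
\begin{itemize}
\item all centers at one point, or
\item the centers spread evenly over the unit sphere.
\end{itemize}

D\'iaz and Golin \cite{DG} count the
maximal points of a planar sample from the convolution of two $L_p$ balls. Their
lower bounds pack disjoint regions of probability $1/n$, and ours follow this plan. Their upper bounds come
from a sweep: a region has few maxima if a neighboring region of comparable
measure dominates it. They know both factors of the convolution and can write
down its density. Here one factor is chosen by an adversary, so we need an upper bound
that does not depend on it. We get one by measuring regions on an outer parallel
surface, a device taken from Dudley's polytope approximation \cite{Du}. The
witnesses and collectors of \cite{DGGT16} are close in spirit to the sweep, and
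the trade-off between lengths and angles in \cite{HLZ} is a planar relative of
our Lemmas \ref{lem:parallel} and \ref{lem:facets}.

\section{Definitions and Results}\label{sec:results}

Throughout, $d\ge2$ is fixed and $n$ is sufficiently large in terms of $d$. We
write $a\lesssim b$ for $a=O(b)$ and $a\asymp b$ for $a=\Theta(b)$. Unless stated
otherwise, the constants depend only on $d$.

\begin{Definition}
$\Sp$ is the unit sphere and $\omega$ its uniform probability measure. For
$N\subseteq\Sp$, $N^r$ is the set of points within angle $r$ of $N$; it is empty
if $N$ is. For a nonempty compact convex set $K$, let
$h_K(\theta)=\max_{x\in K}\ip x\theta$.
\end{Definition}

\begin{Definition}
From now on $\bD$ is $\delta\bB$ or $\delta\bN$, and $Y$ has distribution $\bD$.
For $\theta\in\Sp$, the variable $\ip Y\theta$ has a continuous log-concave
density $\psi$ that does not depend on $\theta$. Its tail
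$\tau(u)=\Pr[\ip Y\theta\ge u]$ is also log-concave.
\end{Definition}

Our main result is the following.

\begin{Theorem}\label{thm:main}
Set $\delta_0=n^{-2/(d-1)}$, $\delta_1=n^{-2(d-1)/(d+1)^2}$,
$\delta_2=1/\sqrt{\ln n}$ and $L=\ln\bigl(2+n\delta^{(d-1)/2}\bigr)$. Then
$V(n,\bD)$ is given by the table below.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c||c|c|c|}
\hline
 & \bD & (a) & (b) & (c)\\ \hline\hline
 & & \delta\le\delta_0 & \delta_0\le\delta\le\delta_1 & \delta_1\le\delta\\ \hline
(i) & \delta\bB & \Theta(n) &
\Theta\bigl(n^{\frac{d-1}{2d}}\,\delta^{-\frac{d^2-1}{4d}}\bigr) &
\Theta\bigl(n^{\frac{d-1}{d+1}}\bigr)\\ \hline\hline
 & & \delta\le\delta_0 & \delta_0\le\delta\le\delta_2 & \delta_2\le\delta\\ \hline
(ii) & \delta\bN & \Theta(n) &
\Theta\bigl((\sqrt L/\delta)^{\frac{d-1}2}\bigr) &
\Theta\bigl((\ln n)^{\frac{d-1}2}\bigr)\\ \hline
\end{array}
$$
For $d=2,3$ the same table gives $F(n,\bD)$.
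\end{Theorem}

\begin{Theorem}\label{thm:faces}
For every $d\ge2$ and $\delta>0$,
$$F(n,\delta\bB)\lesssim n^{\frac{d-1}{d+1}}\Bigl(1+\frac1\delta\Bigr)^{\frac{d-1}2},
\qquad
F(n,\delta\bN)\lesssim\Bigl(\ln n+\frac{\sqrt{\ln n}}\delta\Bigr)^{\frac{d-1}2}.$$
The first bound is tight for $\delta\ge1$. The second is tight for
$\delta\ge n^{-c}$, for any fixed $c<2/(d-1)$, with a lower-bound constant that
also depends on $c$.
\end{Theorem}

\noindent{\em Observations:}
\begin{itemize}
\item For $d=2$, the three entries of row (i) are $n$, $n^{1/4}\delta^{-3/8}$ and
$n^{1/3}$, with transitions at $n^{-2}$ and $n^{-2/9}$. For $d=3$ they are $n$,
$n^{1/3}\delta^{-2/3}$ and $n^{1/2}$, with transitions at $n^{-1}$ and $n^{-1/4}$.
\item By cell (i)(c), uniform noise whose radius is a small negative power of $n$
already makes the worst case no worse than the average case.
\item The lower bounds in row (i), and the planar ones in row (ii), are known
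\cite{DGGT15,DGGT16}. Our main contribution is the upper bounds.
\item The first bound of Theorem \ref{thm:faces} is the square root of the bound
of \cite{DGGT15} for general $d$.
\item The hull is almost surely simplicial. Hence $F\lesssim\sup\E[f_{d-1}]$ in
every dimension, and $F\asymp V$ for $d\le3$ by Euler's formula. The tightness
claims in Theorem \ref{thm:faces} follow from Theorem \ref{thm:main} and $F\ge V$.
\end{itemize}

\section{Basic Lemmas}\label{sec:basic}

This section states the tools used for both kinds of noise. Their proofs are in
Section \ref{sec:proofs}. All measures are finite Borel measures on $\R^d$.

\begin{Lemma}[Lower Bound]\label{lem:lb}
Let $1\le M\le n$ be an integer, and let $u\ge0$ satisfy $\tau(u)=M/(2n)$. If
$\psi(u)/\tau(u)\gtrsim M^{2/(d-1)}$, then $V(n,\bD)\gtrsim M$.
\end{Lemma}

\begin{Definition}
For a measure $\mu$ and $m>0$, set
$$\dep_\mu(x)=\inf\{\mu(H): H\mbox{ a closed half-space},\ x\in H\},$$
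$$K_m(\mu)=\{x:\dep_\mu(x)\ge m\},\qquad W(\mu)=\mu\bigl(\R^d\setminus K_1(\mu)\bigr).$$
\end{Definition}

These are the half-space depth, the floating body and the measure of the wet
part. The next two lemmas are of a familiar kind. The relation between the wet
part and random polytopes goes back to B\'ar\'any and Larman \cite{BL}; see
\cite{BFGHR,HLO,Pa} for identically distributed points with a general law.

\begin{Lemma}\label{lem:helly}
$K_m(\mu)$ is compact and convex, and possibly empty. It lies in $B$ if $\mu$ is
supported in $B$. If $H$ is an open or closed half-space, or all of $\R^d$, and
$H\cap K_m(\mu)=\emptyset$, then $\mu(H)\le(d+1)m$.
\end{Lemma}

\begin{Lemma}[Depth]\label{lem:depth}
Suppose that $W(\nu*\bD)\le A$ for every measure $\nu$ on $B$ of total mass at
most $n$. Then $V(n,\bD)\lesssim A$.
\end{Lemma}

The next two lemmas are the core of the upper bounds.

\begin{Lemma}[Parallel Surface]\label{lem:parallel}
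Let $K\subseteq2B$ be nonempty, compact and convex, and let $0<w\le1/4$. For
$p\in\R^d$ set
$$N(p)=\{\theta\in\Sp:\ip p\theta\ge h_K(\theta)+w\}.$$
If a measure $\nu$ gives mass at most $m$ to every open half-space disjoint from
$K$, then
$$\int\omega\bigl(N(p)^{\sqrt w}\bigr)\,d\nu(p)\lesssim m.$$
\end{Lemma}

\begin{Definition}
Let $\nu$ be a measure on $B$, let $\mu=\nu*\bD$ and let $s\le s'$. A pair
$(p,y)$ is {\em exposed in the layer $[s,s']$} if there is a $\theta\in\Sp$ with
$$s\le\ip y\theta\le s'\qquad\mbox{and}\qquad
\mu\{x:\ip x\theta\ge\ip{p+y}\theta\}\le d+1.$$
\end{Definition}

\begin{Lemma}[Sweep]\label{lem:sweep}
Let $\nu$ be a measure on $B$ of mass at most $n$. Let $w>0$ satisfy
$\tau(s'+w)>0$, and set $w_*=\min\{w,1/4\}$. Let $0<r\le\pi$ be such that, for all
$\theta\in\Sp$, every nonzero $y$ in the support of $\bD$ with $\ip y\theta\ge s$
makes an angle of at most $r$ with $\theta$. Then the pairs exposed in $[s,s']$
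have $(\nu\times\bD)$-measure
$$\lesssim\ \Pr[\,|Y|\ge s\,]\ \sum_{k=0}^{d-1}r^k
\min\Bigl\{n,\ \frac{w_*^{-k/2}}{\tau(s'+w)}\Bigr\}.$$
\end{Lemma}

The last lemma counts facets.

\begin{Lemma}[Facets]\label{lem:facets}
For $0<t<n$ and any $\theta\in\Sp$ set
$$G(t)=\sup\Bigl\{\sum_{i=1}^n\psi(u_i):\sum_{i=1}^n\tau(u_i)=t\Bigr\},\qquad
R(t)=\inf_{s\ge0}\Bigl(t(1+s)+n\,\E\bigl[(\ip Y\theta-s)_+\bigr]\Bigr).$$
Then $F(n,\bD)\lesssim\int_0^ne^{-t}\bigl(G(t)R(t)\bigr)^{(d-1)/2}\,dt$.
\end{Lemma}

\section{The General Approach}\label{sec:approach}

\subsection{A Simple Example: One Center}\label{sec:example}

Put all centers at the origin and let $\bD=\delta\bB$. By scaling we may take
$\delta=1$. The known answer $\Theta(n^{(d-1)/(d+1)})$ is reached in four steps.
\begin{enumerate}
\item {\em Measure.} A cap of $B$ of height $\epsilon$ has probability
$\Theta(\epsilon^{(d+1)/2})$ and angular radius $\Theta(\sqrt\epsilon)$.
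\item {\em Lower bound.} For $\epsilon=n^{-2/(d+1)}$ there are
$\Theta(n^{(d-1)/(d+1)})$ disjoint caps of probability $\Theta(1/n)$. Each contains
a sample point with probability $\Omega(1)$, and it then contains a vertex.
\item {\em Reduction to the wet part.} The proof of Lemma \ref{lem:depth} shows
that a point of depth $t$ is a vertex with probability $O(e^{-t/2})$.
\item {\em Upper bound.} A point at distance at least $\epsilon$ from the boundary
has depth $\Omega(n\epsilon^{(d+1)/2})$. So the points of depth less than $t$ lie
within $O((t/n)^{2/(d+1)})$ of the boundary, and their expected number is
$O(t^{2/(d+1)}n^{(d-1)/(d+1)})$. Summing over $t$ with the weights of Step 3 gives
the bound.
\end{enumerate}

\subsection{Arbitrary Centers}

The same steps apply to arbitrary centers, but Step 4 becomes harder. Suppose that
$p+y$ is extreme in direction $\theta$ and that $\ip y\theta=\delta(1-\epsilon)$.
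Every center that trails $p$ by at most $w\asymp\epsilon\delta$ in this direction
overtakes $p+y$ with probability $\Omega(\epsilon^{(d+1)/2})$. So there should be
only $m\asymp\epsilon^{-(d+1)/2}$ such centers. This says that $p$ lies outside the
floating body $K_m$ {\em of the centers}, with margin $w$ in direction $\theta$.

The directions with this property form a convex set $N(p)$. The noise must point
within angle about $\sqrt\epsilon$ of $N(p)$, whereas Lemma \ref{lem:parallel}
controls the neighborhood of radius $\sqrt w$. Steiner's formula converts one
radius into the other, and produces the $d$ terms of Lemma \ref{lem:sweep}.
Informally, term $k$ describes centers spread over a $k$-dimensional sphere. Only
$k=0$ and $k=d-1$ will matter.

\section{Proofs of Basic Lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:lb}]
Choose $\theta_1,\dots,\theta_M\in\Sp$ at mutual distances at least
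$\rho\asymp M^{-1/(d-1)}$. Divide the centers into $M$ clusters of size between
$n/(2M)$ and $2n/M$, and put cluster $a$ at $\theta_a$. Let
$H_a=\{x:\ip x{\theta_a}\ge1+u\}$.

A point of cluster $a$ lies in $H_a$ with probability $M/(2n)$. So at least one of
them does with probability at least $1-e^{-1/4}$. Let
$\lambda=\psi(u)/\tau(u)$, so that $\lambda\rho^2\gtrsim1$. By log-concavity, a
point of cluster $b\ne a$ lies in $H_a$ with probability
$$\tau\bigl(u+|\theta_a-\theta_b|^2/2\bigr)\le\frac M{2n}\,
e^{-\lambda|\theta_a-\theta_b|^2/2}\le\frac12 .$$
There are $O(j^{d-1})$ clusters within distance $(j+1)\rho$ of $\theta_a$. These
probabilities therefore sum to $O(\sum_{j\ge1}j^{d-1}e^{-\lambda\rho^2j^2/2})=O(1)$.
Since $1-q\ge e^{-2q}$ for $0\le q\le1/2$, with probability $\Omega(1)$ no point of
another cluster lies in $H_a$.

The two events are independent. When both occur, cluster $a$ contains a vertex,
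namely the maximizer of $\ip\cdot{\theta_a}$. Now sum over $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:helly}]
Let $\mathcal H$ be the family of open half-spaces of measure less than $m$. A
closed half-space of measure less than $m$ lies in a slightly larger member of
$\mathcal H$. So the complement of $K_m(\mu)$ is the union of $\mathcal H$, and
$K_m(\mu)$ is closed and convex. It lies in every ball whose complement has measure
less than $m$.

Let $C$ be a compact convex set disjoint from $K_m(\mu)$. Finitely many members of
$\mathcal H$ cover $C$. Helly's theorem, applied to $C$ and their complements, shows
that at most $d+1$ of them suffice. Thus $\mu(C)\le(d+1)m$. Finally, $H$ is an
increasing union of such sets $C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:depth}]
We use the subsampling argument of Clarkson and Shor \cite{CS} and of Chazelle and
Friedman \cite{CF}. Let $\nu$ be the counting measure of the centers,
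$\mu=\nu*\bD$ and $X_j=p_j+Y_j$. Almost surely any $d+1$ of the $X_j$ are affinely
independent. Fix $i$ and $x\in\R^d$, and let $J=\{1,\dots,n\}\setminus\{i\}$.

For $I\subseteq J$ with $1\le|I|\le d$, let $z_I$ be the point of
$\conv\{X_j:j\in I\}$ nearest to $x$. Call $I$ {\em valid} if $z_I\ne x$ and $z_I$
is in the relative interior of this simplex. In that case let
$$H_I=\{y:\ip{y-z_I}{x-z_I}>0\},$$
an open half-space containing $x$. Call $I$ a {\em basis} of $J'\subseteq J$ if
$I\subseteq J'$, $I$ is valid, and no $X_j$ with $j\in J'\setminus I$ lies in $H_I$.

If $I$ is a basis of $J'$, then $z_I$ is the point of $\conv\{X_j:j\in J'\}$ nearest
to $x$, and the points indexed by $I$ lie on the supporting hyperplane
$\partial H_I$. That hyperplane contains at most $d$ sample points, which are
affinely independent. So $J'$ has at most one basis. If
$x\notin\conv\{X_j:j\in J\}$, then $J$ has a basis, given by the smallest face
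containing the nearest point.

For valid $I$ and $j\in J\setminus I$, let $q_j$ be the probability that
$X_j\in H_I$, given the points indexed by $I$. Then
$\sum_jq_j\ge\dep_\mu(x)-d-1$. Form $J'$ by keeping each index of $J$ independently
with probability $1/2$. Uniqueness of its basis gives
$$\sum_I2^{-|I|}\,\E\Bigl[\mathbf 1_{\{I\text{ valid}\}}
\prod_{j\in J\setminus I}(1-q_j/2)\Bigr]\le1.$$
Since $1-q\le(1-q/2)e^{-q/2}$, we obtain
$$\Pr\bigl[x\notin\conv\{X_j:j\in J\}\bigr]
\le\sum_I\E\Bigl[\mathbf 1_{\{I\text{ valid}\}}\prod_{j\in J\setminus I}(1-q_j)\Bigr]
\le2^de^{-(\dep_\mu(x)-d-1)/2}.$$
Integrating over $x=X_i$ and summing over $i$ gives
$\E[f_0]\lesssim\int e^{-\dep_\mu(x)/2}\,d\mu(x)$. For $t\ge1$ we have
$\mu\{\dep_\mu<t\}=t\,W((\nu/t)*\bD)\le tA$. So the integral is at most
$\sum_{t\ge1}e^{-(t-1)/2}\,tA\lesssim A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parallel}]
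Let $\Sigma$ be the boundary of $K+B$. For $y\in\Sigma$, let $\theta_y$ be the unit
vector from the nearest point of $K$ to $y$, so that
$\ip y{\theta_y}=h_K(\theta_y)+1$. Set
$$D(p)=\{y\in\Sigma:\ip p{\theta_y}>h_K(\theta_y)\}.$$
By Fubini's theorem and $K+B\subseteq3B$,
$$\int\Area(D(p))\,d\nu(p)\le m\Area(\Sigma)\lesssim m.$$
It therefore suffices to prove
\begin{equation}\label{eq:area}
\Area(D(p))\gtrsim\omega\bigl(N(p)^{\sqrt w}\bigr).
\end{equation}
Let $o$ be the point of $K$ nearest to $p$, and let $a=p-o$.

\smallskip\noindent\underline{Case 1: $|a|\le1/2$.}
Let $u\in\Sp$ be within angle $\sqrt w$ of some $\theta\in N(p)$. Then
$$\ip{p+u}\theta\ge h_K(\theta)+w+1-w/2>h_{K+B}(\theta),$$
so $p+u\notin K+B$. The segment from $o$ to $p+u$ thus crosses $\Sigma$ at a point
$y$. We have $\ip{y-o}{\theta_y}\ge1$, and $p+u-y$ is a positive multiple of $y-o$.
Hence $\ip{p+u}{\theta_y}>h_K(\theta_y)+1$, which implies $y\in D(p)$.

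Since $o+B\subseteq K+B$, the map $y\mapsto(y-o)/|y-o|$ is $1$-Lipschitz on
$\Sigma$. We have just shown that its image of $D(p)$ contains $(a+u)/|a+u|$ for
every $u\in N(p)^{\sqrt w}$. The map $u\mapsto(a+u)/|a+u|$ is a bijection of $\Sp$
with Jacobian $\ip u{a+u}/|a+u|^d\ge\frac12(2/3)^d$. This proves (\ref{eq:area}).

\smallskip\noindent\underline{Case 2: $|a|>1/2$.}
Let $p'=o+a/(2|a|)$. If $\ip{p'}\theta>h_K(\theta)$, then $\ip a\theta>0$ and so
$\ip p\theta>\ip{p'}\theta$. Thus $D(p')\subseteq D(p)$. The point of $K$ nearest to
$p'$ is $o$, and $\ip{p'}\theta=h_K(\theta)+1/2$ for $\theta=a/|a|$. Case 1, applied
to $p'$ with $w=1/4$, gives $\Area(D(p'))\gtrsim1$. This again proves
(\ref{eq:area}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
Set $m=(d+2)/\tau(s'+w)$ and $K=K_m(\nu)$. Every exposed pair has $|y|\ge s$. If
$K=\emptyset$, then $\nu$ has mass at most $\min\{n,(d+1)m\}$ by Lemma
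\ref{lem:helly}, and the term $k=0$ gives the claim. So assume $K\ne\emptyset$, and
define $N(p)$ as in Lemma \ref{lem:parallel}, with margin $w_*$.

Let $(p,y)$ be exposed, with direction $\theta$. Consider the closed half-space
$$H=\{q:\ip q\theta\ge\ip p\theta-w\}.$$
For every $q\in H$, the point $q+Y$ satisfies $\ip{q+Y}\theta\ge\ip{p+y}\theta$ with
probability at least $\tau(s'+w)$. Hence $\nu(H)\,\tau(s'+w)\le d+1$, and so
$\nu(H)<m$. Therefore $H$ misses $K$, which gives $\theta\in N(p)$. For $y\ne0$ in
the support of $\bD$, it follows that $y/|y|\in N(p)^r$. Since $Y/|Y|$ is uniform
and independent of $|Y|$, the exposed pairs have measure at most
\begin{equation}\label{eq:exposed}
\Pr[\,|Y|\ge s\,]\int\omega(N(p)^r)\,d\nu(p).
\end{equation}

The cone over $N(p)$ is $\{\xi:\ip p\xi\ge h_K(\xi)+w_*|\xi|\}$, which is closed and
convex. It meets the $2d$ facets of the cube $[-1,1]^d$ in compact convex sets
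$C_1,\dots,C_{2d}$, some possibly empty. Radial projection from a facet to $\Sp$ is
bi-Lipschitz. Thus, for $0<\rho\le\pi$, $\omega(N(p)^\rho)$ is comparable to the sum
of the $(d-1)$-volumes of the $\rho$-neighborhoods of the $C_j$ in their
hyperplanes. Indeed, both are comparable to $\rho^{d-1}$ times the number of balls
of radius $\rho$ needed to cover $N(p)$. By Steiner's formula,
\begin{equation}\label{eq:steiner}
\omega(N(p)^\rho)\asymp\sum_{k=0}^{d-1}\rho^kv_k(p)\qquad(0<\rho\le\pi),
\end{equation}
where $v_k(p)$ is the sum of the $(d-1-k)$-th intrinsic volumes of the nonempty
$C_j$. The $v_k(p)$ do not depend on $\rho$, and $0\le v_k(p)\lesssim1$.

Lemmas \ref{lem:helly} and \ref{lem:parallel}, together with (\ref{eq:steiner}) for
$\rho=\sqrt{w_*}$, give $w_*^{k/2}\int v_k\,d\nu\lesssim m$. Hence
$$\int v_k\,d\nu\lesssim\min\{n,\ m\,w_*^{-k/2}\}.$$
Now insert (\ref{eq:steiner}) with $\rho=r$ into (\ref{eq:exposed}).
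\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:facets}]
Let $f$ be the sum of the densities of the $n$ points. For $\theta\in\Sp$ and
$h\in\R$ put
$$u_i=h-\ip{p_i}\theta,\qquad\Lambda=\sum_i\tau(u_i),\qquad
g=\sum_i\psi(u_i)=-\partial\Lambda/\partial h.$$
When $g>0$, $f/g$ is a probability density on the hyperplane $\ip x\theta=h$. Let
$\Gamma$ be its covariance, as an operator on $\theta^\perp$. For $d$ independent
points with this density, the $(d-1)$-volume $\Delta$ of their simplex satisfies
$\E[\Delta^2]=\frac d{(d-1)!}\det\Gamma$.

The affine Blaschke--Petkantschin formula \cite[Section 7.2]{SW} says that Lebesgue
measure on $d$-tuples of points is a constant times
$\Delta\,dx_1\cdots dx_d\,dh\,d\omega(\theta)$, where the $x_j$ range over this
hyperplane. Given $d$ of the sample points on the hyperplane, all the others lie
below it with probability at most $e^{d-\Lambda}$. Summing over $d$-tuples and
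substituting $t=\Lambda$ gives
\begin{equation}\label{eq:BP}
\E[f_{d-1}]\lesssim\iint_{g>0}e^{-\Lambda}g^d\sqrt{\det\Gamma}\,dh\,d\omega
\le\int_0^ne^{-t}G(t)^{\frac{d-1}2}\int_{\Omega_t}\sqrt{\det(g\Gamma)}\,d\omega\,dt.
\end{equation}
Here $\Omega_t$ is the set of $\theta$ for which some $h$ has $\Lambda=t$ and $g>0$.
This $h=h(\theta)$ is unique. By the implicit function theorem, $\Omega_t$ is open
and $h$ is $C^1$ on it.

We now interpret $\det(g\Gamma)$ as a surface element. Fix $t$ and consider the
convex set
$$Z_t=\Bigl\{\int x\,a(x)f(x)\,dx:\ 0\le a\le1,\ \int af=t\Bigr\}.$$
Up to scaling, this is a zonoid trimmed region \cite{KM} or Ulam floating body
\cite{HSW}. The computation below is Dupin's classical formula for the curvature of
the surface of buoyancy. For $s\ge0$,
$$\int\ip x\theta\,af\le t(1+s)+\int(\ip x\theta-1-s)_+\,f,$$
and so $Z_t\subseteq R(t)B$. For $\theta\in\Omega_t$, the function $\ip\cdot\theta$
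is maximized over $Z_t$ at
$$z(\theta)=\int_{\ip x\theta\ge h(\theta)}x\,f(x)\,dx
=\sum_i\bigl(\tau(u_i)\,p_i+\eta(u_i)\,\theta\bigr),\qquad
\eta(u)=\int_u^\infty s\,\psi(s)\,ds.$$
The maximizing function $a$ is unique up to sets of $f$-measure zero. Since $g>0$,
it determines the half-space. So $z$ is an injective $C^1$ map from $\Omega_t$ to
$\partial Z_t$.

Let $c_i=p_i+u_i\theta$ and $c=\sum_i\psi(u_i)c_i/g$. Differentiating $\Lambda=t$
along $v\in\theta^\perp$ shows that $u_i$ has derivative $-\ip{c_i-c}v$. Hence
$$Dz\,v=\sum_i\psi(u_i)\ip{c_i-c}v\,(c_i-c)+\Bigl(\sum_i\eta(u_i)\Bigr)v.$$
Write the density of $\bD$ as $\gamma(|y|)$ and let
$P(y)=\int_{|y|}^\infty s\,\gamma(s)\,ds$, so that $\nabla P=-y\,\gamma(|y|)$.
Integration by parts gives
$$\int_{y_1=u}y_2^2\,\gamma(|y|)=\int_{y_1=u}P=\int_{y_1\ge u}y_1\,\gamma(|y|)=\eta(u).$$
The two terms of $Dz$ are thus $g$ times the covariance between the $n$ components
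of $f/g$ and $g$ times the covariance within them. That is, $Dz=g\Gamma$. By the
area formula,
$$\int_{\Omega_t}\det(g\Gamma)\,d\omega\lesssim\Area(\partial Z_t)\lesssim R(t)^{d-1}.$$
Applying the Cauchy--Schwarz inequality in (\ref{eq:BP}) completes the proof.
\end{proof}

\section{Analysis of $\delta\bB$}\label{sec:ball}

Here we prove row (i) of Theorem \ref{thm:main} and the first bound of Theorem
\ref{thm:faces}. We state the tail estimates, derive the lower and upper bounds
from them, and verify them at the end.

\begin{Lemma}\label{lem:ballmeasure}
Let $\bD=\delta\bB$. For $0<\epsilon\le1$ and $u=\delta(1-\epsilon)$,
$$\tau(u)\asymp\epsilon^{(d+1)/2},\qquad
\psi(u)\asymp\delta^{-1}\epsilon^{(d-1)/2},\qquad\Pr[\,|Y|\ge u\,]\lesssim\epsilon.$$
Moreover, $\psi(u)\lesssim\delta^{-1}\tau(u)^{(d-1)/(d+1)}$ for all real $u$.
\end{Lemma}

Set $\delta_*=\min\{\delta,1\}$ and, for $0\le k\le d-1$,
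\begin{equation}\label{eq:Ak}
A_k=\delta_*^{(d-1-k)/2}\,\bigl(n\,\delta_*^{-(d+1)/2}\bigr)^{\frac{d-1}{d+1+k}}.
\end{equation}
Then $A_0=n^{\frac{d-1}{d+1}}$ and
$A_{d-1}=n^{\frac{d-1}{2d}}\delta_*^{-\frac{d^2-1}{4d}}$. Note that $A_{d-1}$ equals
$n$ at $\delta=\delta_0$ and equals $A_0$ at $\delta=\delta_1$. So row (i) asserts
that $V(n,\delta\bB)\asymp\min\{n,A_0+A_{d-1}\}$.

\begin{Lemma}
$V(n,\delta\bB)\gtrsim\min\{n,A_0+A_{d-1}\}$.
\end{Lemma}

\begin{proof}
Section \ref{sec:example} gives $V\gtrsim A_0$, which suffices for $\delta\ge1$. For
$\delta<1$ take $M=\lfloor\min\{n,A_{d-1}\}\rfloor$ and $\tau(u)=M/(2n)$. By Lemma
\ref{lem:ballmeasure},
$$\psi(u)/\tau(u)\asymp\delta^{-1}(n/M)^{2/(d+1)}\ge M^{2/(d-1)},$$
where the last inequality is a rearrangement of $M\le A_{d-1}$. Apply Lemma
\ref{lem:lb}.
\end{proof}

\begin{Lemma}
$V(n,\delta\bB)\lesssim\min\{n,A_0+A_{d-1}\}$.
\end{Lemma}

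\begin{proof}
The bound $V\le n$ is trivial. By Lemma \ref{lem:depth}, it is enough to show that
$W(\mu)\lesssim A_0+A_{d-1}$ for $\mu=\nu*\delta\bB$, where $\nu$ is any measure on
$B$ of mass at most $n$.

Suppose that $|y|<\delta$ and $\dep_\mu(p+y)<1$. Some closed half-space with $p+y$
on its boundary then has measure less than $1$. So $(p,y)$ is exposed in one of the
layers
$$[s,s']=[\,\delta(1-\epsilon),\ \delta(1-\epsilon/2)\,],\qquad
\epsilon=2,1,\tfrac12,\tfrac14,\dots$$
Apply Lemma \ref{lem:sweep} to this layer with $w=\epsilon\delta/4$ and
$r=\pi\sqrt{\epsilon/2}$. This $r$ is admissible: it equals $\pi$ for $\epsilon=2$,
and otherwise the angle $\alpha$ between $y$ and $\theta$ satisfies
$\epsilon\ge1-\cos\alpha\ge2\alpha^2/\pi^2$. By Lemma \ref{lem:ballmeasure},
$$\Pr[\,|Y|\ge s\,]\lesssim\epsilon,\qquad\tau(s'+w)\asymp\epsilon^{(d+1)/2}.$$
Also $w_*\gtrsim\epsilon\delta_*$. Therefore
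$$W(\mu)\lesssim\sum_{k=0}^{d-1}\sum_\epsilon
\min\Bigl\{n\,\epsilon^{1+k/2},\ \delta_*^{-k/2}\epsilon^{-(d-1)/2}\Bigr\}.$$
For fixed $k$, one argument of the minimum is a positive power of $\epsilon$ and
the other is a negative power. The dyadic sum is thus at most a constant times their
common value where they cross. They cross at
$\epsilon^{-(d+1+k)/2}=n\delta_*^{k/2}$, and the common value is $A_k$.

Finally, $n\delta_*^{-(d+1)/2}\ge1$, so (\ref{eq:Ak}) shows that $\ln A_k$ is a
convex function of $k$. Hence $A_k\le\max\{A_0,A_{d-1}\}$ for every $k$.
\end{proof}

\begin{Lemma}
$F(n,\delta\bB)\lesssim n^{\frac{d-1}{d+1}}(1+1/\delta)^{\frac{d-1}2}$.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:ballmeasure} and H\"older's inequality give
$G(t)\lesssim\delta^{-1}n^{2/(d+1)}t^{(d-1)/(d+1)}$. Taking $s=\delta$ gives
$R(t)\le t(1+\delta)$. Apply Lemma \ref{lem:facets}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ballmeasure}]
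For $|u|\le\delta$, $\psi(u)$ is a constant times
$\delta^{-1}(1-u^2/\delta^2)^{(d-1)/2}$. This gives the estimate for $\psi$, and
integration gives the one for $\tau$. Also
$\Pr[|Y|\ge u]=1-(1-\epsilon)^d\le d\epsilon$. The last claim follows from these
estimates for $0\le u<\delta$, from $\tau(u)\ge1/2$ for $u<0$, and from $\psi(u)=0$
for $u\ge\delta$.
\end{proof}

\section{Analysis of $\delta\bN$}\label{sec:gauss}

Here we prove row (ii) of Theorem \ref{thm:main} and the second bound of Theorem
\ref{thm:faces}. Put $\kappa=n\delta^{(d-1)/2}$. Then $L=\ln(2+\kappa)$, and
$\delta\ge\delta_0$ is equivalent to $\kappa\ge1$. We use the standard Gaussian tail
estimates, valid for $a\ge0$:
\begin{equation}\label{eq:tails}
\tau(a\delta)\asymp\frac{e^{-a^2/2}}{1+a},\qquad
\frac{\psi(a\delta)}{\tau(a\delta)}\asymp\frac{1+a}\delta,\qquad
\Pr[\,|Y|\ge a\delta\,]\lesssim(1+a)^de^{-a^2/2}.
\end{equation}

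\begin{Lemma}
The lower bounds in row (ii) hold.
\end{Lemma}

\begin{proof}
Cell (c) is the classical case of coincident centers \cite{AS,BV}. For
$\delta\le\delta_2$ take
$$M=\Bigl\lfloor\min\bigl\{n,\ (\sqrt L/\delta)^{(d-1)/2}\bigr\}\Bigr\rfloor.$$
Since $(\sqrt L/\delta)^{(d-1)/2}=nL^{(d-1)/4}/\kappa$, this $M$ has the order stated
in cells (a) and (b). Also $n/M\ge\max\{1,\kappa L^{-(d-1)/4}\}$, so
$\ln(2n/M)\gtrsim L$. If $\tau(u)=M/(2n)$, then (\ref{eq:tails}) gives
$$\psi(u)/\tau(u)\asymp\delta^{-1}\sqrt{\ln(2n/M)}\gtrsim\sqrt L/\delta\ge M^{2/(d-1)}.$$
Apply Lemma \ref{lem:lb}.
\end{proof}

\begin{Lemma}\label{lem:gaussfaces}
$F(n,\delta\bN)\lesssim\bigl(\ln n+\sqrt{\ln n}/\delta\bigr)^{(d-1)/2}$.
\end{Lemma}

\begin{proof}
For $0<t<n$ let $s=\delta\sqrt{2\ln(n/t)}$ and $\ell=\ln(en/t)$. The ratio
$\psi/\tau$ is increasing, so $\psi(u)\lesssim\delta^{-1}\sqrt\ell\,\tau(u)$ for
$u\le s$. For $u>s$ we have $\psi(u)\le t/(n\delta)$. Hence
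$G(t)\lesssim t\sqrt\ell/\delta$. Also $\E[(\ip Y\theta-s)_+]\le\delta t/n$, so
$R(t)\lesssim t(1+\delta\sqrt\ell)$. Lemma \ref{lem:facets} gives
$$F(n,\delta\bN)\lesssim\int_0^ne^{-t}\,t^{d-1}
\Bigl(\ell+\frac{\sqrt\ell}\delta\Bigr)^{\frac{d-1}2}dt
\lesssim\Bigl(\ln n+\frac{\sqrt{\ln n}}\delta\Bigr)^{\frac{d-1}2}.$$
\end{proof}

If $\delta\ge n^{-1/(d-1)}$, then $L\ge\frac12\ln n$, and Lemma \ref{lem:gaussfaces}
gives the upper bounds in cells (b) and (c). The upper bound in cell (a) is trivial.
In the remaining range $L$ can be much smaller than $\ln n$, and we return to the
sweep.

\begin{Lemma}
If $\delta_0\le\delta\le n^{-1/(d-1)}$, then
$V(n,\delta\bN)\lesssim(\sqrt L/\delta)^{(d-1)/2}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:depth}, it is enough to bound $W(\mu)$ for $\mu=\nu*\delta\bN$,
where $\nu$ is a measure on $B$ of mass at most $n$. Let $K=K_1(\mu)$. If
$K=\emptyset$, then $W(\mu)\le d+1$ by Lemma \ref{lem:helly}. So assume
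$K\ne\emptyset$. Since $n\tau(1)<1$, we have $K\subseteq2B$.

For $x\notin K$, let $\theta(x)$ be the unit vector from the nearest point of $K$ to
$x$. Set $J=\lceil4L\rceil$. We split the pairs $(p,y)$ with $x=p+y\notin K$
according to the size of $\ip y{\theta(x)}$.

\smallskip\noindent\underline{(a) $\ip y{\theta(x)}\le\delta\sqrt J$.}
In a step resembling the Mirror Lemma of \cite{DG}, we compare this part with a
neighboring region. Let $w=\delta/\sqrt J$ and $T(x)=x+w\,\theta(x)$. The field
$\theta$ is the gradient of the convex function $\dist(\cdot,K)$, so it is monotone.
Thus $|T(x)-T(x')|\ge|x-x'|$, and taking preimages under $T$ does not increase
volume.

For the pairs under consideration, the ratio of the density of $p+Y$ at $T(x)$ to
its density at $x$ is
$$\exp\Bigl(-\frac{w\ip y{\theta(x)}}{\delta^2}-\frac{w^2}{2\delta^2}\Bigr)\ge e^{-2}.$$
Also $\dist(T(x),K)\ge w$. These pairs therefore have measure at most
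$e^2\,\mu\{x:\dist(x,K)\ge w\}$.

Now apply Lemma \ref{lem:parallel} to $K$ and the measure $\mu$, with $m=d+1$. If
$\dist(x,K)\ge w$, then $\theta(x)\in N(x)$, and so
$\omega(N(x)^{\sqrt w})\gtrsim w^{(d-1)/2}$. Hence
$$\mu\{x:\dist(x,K)\ge w\}\lesssim w^{-(d-1)/2}\asymp(\sqrt L/\delta)^{(d-1)/2}.$$

\smallskip\noindent\underline{(b) $\ip y{\theta(x)}>\delta\sqrt J$.}
The half-space $\{x':\ip{x'-x}{\theta(x)}\ge0\}$ misses $K$, so its measure is at
most $d+1$. Thus $(p,y)$ is exposed in a layer
$[s,s']=[\delta\sqrt j,\delta\sqrt{j+1}]$ for some integer $j\ge J$. Apply Lemma
\ref{lem:sweep} with $w=\delta/\sqrt j$ and $r=\pi$. By (\ref{eq:tails}),
$$\tau(s'+w)\gtrsim j^{-1/2}e^{-j/2},\qquad\Pr[\,|Y|\ge s\,]\lesssim j^{d/2}e^{-j/2}.$$
For $k=d-1$, we use the first argument of the minimum. Summed over $j\ge J$, these
terms contribute
$$\lesssim n\sum_{j\ge J}j^{d/2}e^{-j/2}\lesssim ne^{-J/4}\le n/\kappa=\delta^{-(d-1)/2}.$$
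For $k\le d-2$ and $j>4\ln n$, the same estimate gives a total of $O(1)$. For
$k\le d-2$ and $j\le4\ln n$, we use the second argument. Each such term is
$O(j^d\delta^{-(d-2)/2})$, so together they contribute
$$\lesssim(\ln n)^{d+1}\delta^{-(d-2)/2}\lesssim\delta^{-(d-1)/2},$$
because $\delta\le n^{-1/(d-1)}$. Adding (a) and (b) proves the lemma.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:faces}.

\section{Conclusion}

We have determined the smoothed number of extreme points, for uniform and for
Gaussian noise, in every fixed dimension and at every noise level. The main step
bounds the wet part of a convolution without any knowledge of one of its factors.
Several questions remain.
\begin{itemize}
\item For $d\ge4$ we have not determined the {\em total} number of faces at all noise
levels. Theorem \ref{thm:faces} is shown to be tight only for $\delta\ge1$ with
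uniform noise, and for $\delta\ge n^{-c}$, $c<2/(d-1)$, with Gaussian noise. As
$\delta\to0$ the answer reaches the worst-case order $n^{\lfloor d/2\rfloor}$, so
inputs other than our two must eventually take over.
\item Lemma \ref{lem:sweep} relies on rotational symmetry. Noise from other $L_q$
balls, as in \cite{DG}, would need a replacement for it.
\item We have not tracked the dependence of the constants on $d$, or asked whether
the worst input has a limiting shape.
\end{itemize}

\end{document}
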